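\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\kk}{\boldsymbol{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}

\begin{document}

\title[Subgroups of $GL_n$ with large residual image]{Subgroups of $GL_n$ with
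large residual image over arbitrary residue fields and residue rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed subgroup of $GL_n$ over a complete local ring, and suppose
that its residual image contains $SL_n(\kk)$, where $\kk$ is any field. We
determine exactly when $G$ must contain a conjugate of $SL_n$ of a coefficient
ring for $\kk$. The exceptions are six pairs $(n,\kk)$ with $\kk$ finite, and
the pairs $(2,\kk)$ with $\chr\kk=2$ and $[\kk:\kk^2]>2$. Outside the six finite
cases we describe all $G$ whose residual image also normalises $SL_n(\kk)$. For
$n\geq 3$ we solve the same lifting problem over arbitrary associative rings,
with any ring in place of $\kk$.
\end{abstract}

\maketitle

\section{Introduction}

Cohen's structure theorem lifts subfields of the residue field of a complete
local ring. For a field $\kk$ of characteristic $0$ put $C(\kk):=\kk$. In
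characteristic $p$ let $C(\kk)$ be a Cohen ring, that is, a complete discrete
valuation ring with uniformiser $p$ and residue field $\kk$. If $(A,\m_A)$ is a
complete local ring and $\kk\subseteq A/\m_A$, then this inclusion is induced by
a local homomorphism $C(\kk)\to A$ (see \cite[\S\S28--29]{matsumura}). We call
the image of any such homomorphism a \emph{$\kk$-coefficient ring} of $A$. When
$\kk$ is perfect of characteristic $p$ there is only one, the image $W(\kk)_A$
of the Witt ring.

Manoharmayum \cite{mano} found a counterpart for groups: if $A$ is Noetherian
with finite residue field then, apart from a few small $\kk$, a closed subgroup
of $GL_n(A)$ whose residual image contains $SL_n(\kk)$ contains a conjugate of
$SL_n(W(\kk)_A)$. Cohen's theorem needs no finiteness, and our purpose is to
find the full range of its counterpart. Complete local rings will be
commutative and $\m_A$-adically complete and separated; they need not be
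Noetherian. We call $(n,\kk)$ \emph{small} if $(n,|\kk|)$ is one of
\[
(2,2),\quad (2,3),\quad (2,4),\quad (2,5),\quad (3,2),\quad (4,2).
\]

\begin{mainthm}
For an integer $n\geq 2$ and an arbitrary field $\kk$, the following are
equivalent.
\begin{enumerate}[(a)]
\item For every complete local ring $(A,\m_A)$ with $\kk\subseteq A/\m_A$,
every closed subgroup $G$ of $GL_n(A)$ with $G\bmod\m_A\supseteq SL_n(\kk)$
contains a conjugate of $SL_n(C)$ for some $\kk$-coefficient ring $C$ of $A$.
\item The pair $(n,\kk)$ is not small, and $[\kk:\kk^2]\leq 2$ if
$n=\chr\kk=2$.
\end{enumerate}
\end{mainthm}

This lower bound comes from a description of $G$ itself, which also explains
the condition on $[\kk:\kk^2]$. Write $e_{ij}$ for the matrix units, and put
$x_{ij}(a):=I+ae_{ij}$ for $i\neq j$. For an additive subgroup $L$ of a ring,
$E_n(L)$ is the group generated by the $x_{ij}(a)$ with $a\in L$. By a
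\emph{Jordan subring} of a complete local ring we mean a closed additive
subgroup $L$ such that $1\in L$ and $a^2b\in L$ for all $a,b\in L$.

\begin{theorem}\label{classification}
Let $A$ be a complete local ring with residue field $K\supseteq\kk$, where
$(n,\kk)$ is not small. Let $G$ be a closed subgroup of $GL_n(A)$ with
\begin{equation}\label{residual}
SL_n(\kk)\subseteq G\bmod\m_A\subseteq K^\times GL_n(\kk).
\end{equation}
Then there is a $u\in GL_n(A)$ with $u\equiv I\bmod\m_A$ for which the following
holds.
\begin{enumerate}[(i)]
\item If $n\geq3$ or $\chr\kk\neq2$, then
\[
SL_n(R)\subseteq uGu^{-1}\subseteq A^\times GL_n(R),
\]
where $R$ is the closed subring of $A$ generated by the elements
$\tr(g)\tr(g^{-1})$, $g\in G$. The ring $R$ is local with residue field $\kk$.
\item If $n=\chr\kk=2$, then $L:=\{a\in A: x_{12}(a)\in uGu^{-1}\}$ is a Jordan
subring with image $\kk$ in $K$, and $uGu^{-1}=E_2(L)D$ for a group $D$ of
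matrices $\diag(d_1,d_2)$ satisfying $d_1d_2^{-1}L=L$.
\end{enumerate}
Every closed subring, respectively Jordan subring, with image $\kk$ occurs.
\end{theorem}

Either conclusion implies \eqref{residual}, so that hypothesis cannot be
weakened. For $n\geq3$ the lifting property does not depend on working with
fields, with local rings or with commutative rings. In the next statement
rings are associative with $1$, and subrings contain $1$.

\begin{theorem}\label{rings}
For an integer $n\geq3$ and a ring $S$, the following are equivalent.
\begin{enumerate}[(a)]
\item Whenever $A=\varprojlim A/J^r$ for a two-sided ideal $J$ of a ring $A$,
$S$ is a subring of $A/J$, and $G$ is a closed subgroup of $GL_n(A)$ with
$G\bmod J\supseteq E_n(S)$, there are a closed subring $R\subseteq A$ with image
$S$ and a matrix $u\equiv I\bmod J$ such that $uGu^{-1}\supseteq E_n(R)$.
\item Either $n\geq5$, or $\F_2$ is not a quotient ring of $S$.
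\end{enumerate}
If these hold and $E_n(S)$ is normal in $G\bmod J$, then $R$ and $u$ can be
chosen so that the closure of $E_n(R)$ is normal in $uGu^{-1}$.
\end{theorem}

As an application, a complete local ring $R$ with any residue field $\kk$ is the
universal deformation ring of $SL_n(R)\to SL_n(\kk)$, provided $(n,\kk)$ is not
small (Corollary \ref{deformation}).

The article is arranged as follows. Section 2 treats $n\geq3$ for an ideal of
square zero. There we show that lifts of the $x_{ij}(1)$ are, up to scalars,
transvections whose centres form a basis. Section 3 treats $n=2$: once a single
element of $G$ has been diagonalised, $G$ contains the triangular factors of its
elements. Section 4 assembles the proofs and gives the counterexamples. No
cohomology of finite groups is needed. We write $\M(V)$ for the $n$ by $n$
matrices with entries in $V$, and $[g,h]:=ghg^{-1}h^{-1}$. We often use that a
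closed subring $R$ of a complete local ring $A$ whose image in $A/\m_A$ is a
field is local, with $R^\times=R\cap A^\times$. (If $a,b\in R$ and $ab\equiv1$,
the geometric series inverts $ab$ in $R$.) For such a ring $E_n(R)=SL_n(R)$.

The closest earlier results concern commutative rings with finite residue field.
Eardley and Manoharmayum \cite[Theorem 4.5]{EM} extended the theorem of
\cite{mano} to further small fields. The pair $(2,\F_4)$ is not excluded in
either statement, but it has to be; see subsection \ref{counterexamples}.
Arias-de-Reyna and B\"ockle \cite{AB}, building on Boston \cite{boston}, showed
that closed residually full subgroups of almost simple groups are conjugate to
groups of points over subrings. Their Theorem 1.1 covers $SL_n$ for $p\geq5$,
$p\nmid n$ and $(n,\kk)\neq(2,\F_5)$, and they treat further cases
axiomatically. Theorem \ref{classification}(i) thus overlaps with their work
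when $\kk$ is finite. For $n=2$, Amor\'os \cite{amoros} studied finite algebras
with $\m_A^2=0$, including those of characteristic $2$.

Several ingredients of the proofs have precedents. Comparing the entries of
commuting lifts of elementary matrices is the method of Dorobisz
\cite{dorobisz}, who applied it to representations of $SL_n(R)$; we have to
allow central extensions and noncommutative coefficients. The last step of Lemma
\ref{basis} follows \cite[Section 3]{EM}. The role of the quotient $\F_2$ in low
rank is familiar from the work of van der Kallen and Stein \cite{vdKS} on Schur
multipliers. Over fields, the groups $E_2(L)$ are among the rank one groups
studied by Timmesfeld \cite{timmesfeld}, and De Medts and Rijcken \cite{DMR}
relate local rank one groups to Jordan pairs.

\section{Square-zero extensions of $E_n(S)$}

In this section $n\geq3$, $A$ is an associative ring, $J$ is a two-sided ideal
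with $J^2=0$, and $S$ is a subring of $A/J$. \emph{If $n\leq4$, we assume that
$\F_2$ is not a quotient of $S$.} We shall prove the following.

\begin{proposition}\label{square zero}
Let $P$ be a perfect subgroup of $GL_n(A)$ with $P\bmod J=E_n(S)$. Then
$uPu^{-1}=E_n(R)$ for some $u\in I+\M(J)$ and some subring $R\subseteq A$ with
image $S$.
\end{proposition}

Replacing $A$ by the preimage of $S$, we assume that $A/J=S$. Then $J$ is an
$S$-bimodule, and conjugation by $GL_n(A)$ on $\M(J)$ factors through $GL_n(S)$.
Recall that
\begin{equation}\label{steinberg}
[x_{il}(a),x_{lj}(b)]=x_{ij}(ab)\qquad(i,j,l\text{ distinct}).
\end{equation}
In particular $E_n$ of a ring is perfect. The $x_{ij}(1)$ generate the image of
$SL_n(\Z)$, which contains the signed permutation matrices of determinant $1$.
For $s\in S$ and $y\in J$ we write $\partial_sy:=sy-ys$, so that
\begin{equation}\label{leibniz}
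\partial_{s^2}y=s(\partial_sy)+(\partial_sy)s .
\end{equation}

Most of the work lies in the following special case, which we assume until
subsection \ref{proof square zero}.

\begin{assumption}\label{central}
The subgroup $P\subseteq GL_n(A)$ has image $E_n(S)$, and the kernel of
$P\to E_n(S)$ consists of matrices $(1+c)I$ with $c\in J$ central in $A$.
\end{assumption}

This assumption is preserved by permuting the indices, and by transposing $P$
and passing to the opposite ring.

\subsection{Commutation of lifts}
For $i\neq j$ and $s\in S$, a \emph{lift of $se_{ij}$} will mean a matrix
$a\equiv se_{ij}\bmod J$ with $I+a\in P$. Call the positions $(i,j)$ and $(l,m)$
\emph{compatible} if $j\neq l$ and $m\neq i$. If $a$ and $b$ are lifts of
$se_{ij}$ and $te_{lm}$ in compatible positions, then $J^2=0$ gives
\begin{equation}\label{product}
(ab)_{\mu\nu}=\delta_{\mu i}\,s\,b_{j\nu}+\delta_{\nu m}\,a_{\mu l}\,t,\qquad
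(ba)_{\mu\nu}=\delta_{\mu l}\,t\,a_{m\nu}+\delta_{\nu j}\,b_{\mu i}\,s .
\end{equation}

\begin{lemma}\label{commute}
Lifts in compatible positions commute.
\end{lemma}

\begin{proof}
With $a$ and $b$ as above, $[I+a,I+b]=(1+c)I$ for a central $c\in J$. For given
positions, $c=c(s,t)$ depends only on $s$ and $t$. We have
\begin{equation}\label{commutator}
ab-ba=c\,(I+se_{ij}+te_{lm}).
\end{equation}
If some index $\mu$ lies outside $\{i,j,l,m\}$, the $(\mu,\mu)$ entry gives
$c=0$. Up to symmetry, two cases remain.

\emph{The case $n=3$, with positions $(1,2)$ and $(1,3)$.} The diagonal entries
of \eqref{commutator} read
\[
sb_{21}-ta_{31}=c,\qquad -b_{21}s=c,\qquad a_{31}t=c .
\]
Thus $3c(1,1)=0$. Conjugation by $\diag(-1,-1,1)\in E_3(S)$ fixes $x_{12}(1)$
and inverts $x_{13}(1)$, so $c(1,1)=-c(1,1)$. Hence $c(1,1)=0$, and
$a'_{31}=0$ for any lift $a'$ of $e_{12}$. We already know that $aa'=a'a$, and
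the $(3,2)$ entry of this relation gives $a_{31}=a'_{31}s=0$. Therefore $c=0$.

\emph{The case $n=4$, with positions $(1,2)$ and $(3,4)$.} Put
$\gamma:=c(1,1)$. The $(1,1)$, $(2,2)$ and $(4,4)$ entries read
\[
sb_{21}=c,\qquad -b_{21}s=c,\qquad a_{43}t=c .
\]
Taking $s=1$ we find $c(1,t)=\gamma t$ and $b_{21}=\gamma t$. Hence
$\gamma st=-\gamma ts$ for all $s,t$. In particular $2\gamma=0$, and the
quotient $S'$ of $S$ by the annihilator of $\gamma$ is commutative and killed by
$2$.

Now take $t=1$. The $(1,2)$ entry reads $sb_{22}-b_{11}s=\gamma s^2$. With $s=1$
this gives $b_{22}=b_{11}+\gamma$, and so $\partial_sb_{11}=\gamma(s^2-s)$ for
all $s$. By \eqref{leibniz},
\[
\gamma(s^4-s^2)=\partial_{s^2}b_{11}=2\gamma s(s^2-s)=0 .
\]
The quotient of $S'$ by a maximal ideal would therefore be $\F_2$. So $S'=0$,
whence $\gamma=0$ and $c(s,t)=\gamma st=0$.
\end{proof}

\begin{corollary}\label{shape}
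Let $a$ be a lift of $se_{ij}$. The off-diagonal entries of $a$ in column $i$
and in row $j$ vanish. The submatrix of $a$ on the indices outside $\{i,j\}$ is
a scalar $\lambda(a)\in J$.
\end{corollary}

\begin{proof}
Choose $m\notin\{i,j\}$, and use \eqref{product}. Commuting $a$ with a lift of
$e_{im}$, the $(\mu,m)$ entry gives $a_{\mu i}=0$ for $\mu\neq i$. Commuting $a$
with a lift of $e_{mj}$, the $(m,\nu)$ entry gives $a_{j\nu}=0$ for $\nu\neq j$.
If $l\neq m$ both lie outside $\{i,j\}$, then commuting $a$ with a lift of
$e_{lm}$ shows that the submatrix commutes with $e_{lm}$. It is therefore
scalar.
\end{proof}

\subsection{The case $n=3$}
Here a second obstruction has to be removed.

\begin{lemma}\label{three}
If $n=3$, there are lifts $a^{ij}$ of the $e_{ij}$ with $\lambda(a^{ij})=0$ and
$(a^{ij})^2=0$.
\end{lemma}

\begin{proof}
Let $g_{ij}=I+a^{ij}$ be the commutator of preimages in $P$ of $x_{il}(1)$ and
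$x_{lj}(1)$, where $l$ is the third index. It is independent of the choice of
preimages. These have entries in the commutative ring $\Z\cdot1+J$, so
$\det g_{ij}=1$. By Corollary \ref{shape}, $a^{ij}$ is triangular for the
ordering $i,l,j$ of the indices. Hence its trace is $0$, and \eqref{product}
gives
\[
(a^{ij})^2=(a^{ij}_{ii}+a^{ij}_{jj})e_{ij}=-\lambda(a^{ij})e_{ij}.
\]
Each permutation matrix or its negative lies in $E_3(S)$, and conjugation by a
preimage permutes the $g_{ij}$ accordingly. Thus $\lambda:=\lambda(a^{ij})$ is
independent of $(i,j)$. A preimage of $\diag(-1,-1,1)$ conjugates $g_{13}$ to
$[g_{12},g_{23}^{-1}]$, which is $g_{13}^{-1}$ because $g_{13}$ commutes with
$g_{23}$. It conjugates $(g_{13}-I)^2=-\lambda e_{13}$ to $\lambda e_{13}$,
whereas $(g_{13}^{-1}-I)^2=g_{13}^{-2}(g_{13}-I)^2=-\lambda e_{13}$. So
$2\lambda=0$. We must show that $\lambda=0$.

Let $a$, $a'$, $b$ be lifts of $se_{12}$, $se_{23}$, $te_{13}$. The $(1,2)$
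entry of $ab=ba$ and the $(2,3)$ entry of $a'b=ba'$ are
\begin{equation}\label{two entries}
sb_{22}=ta_{32}+b_{11}s,\qquad sb_{33}+a'_{21}t=b_{22}s .
\end{equation}
Put $\beta:=a^{12}_{32}$ and $\beta':=a^{23}_{21}$. Taking $s=1$ gives
\begin{equation}\label{diagonal}
b_{11}=b_{22}-t\beta,\qquad b_{33}=b_{22}-\beta't .
\end{equation}
Since $a^{13}$ has trace $0$, we get $\beta+\beta'=3\lambda=\lambda$.
Substituting \eqref{diagonal} in \eqref{two entries} yields
$\partial_sb_{22}=t(a_{32}-\beta s)=(s\beta'-a'_{21})t$. The special case $t=1$,
$b=a^{13}$ identifies both brackets with $\partial_s\lambda$. Therefore
\begin{equation}\label{derivation}
\partial_sb_{22}=t(\partial_s\lambda)=(\partial_s\lambda)t
\qquad\text{for all }s,t\in S .
\end{equation}

Now take $a=a^{12}$ and a preimage $h\in P$ of $x_{23}(t)$. Define the lift $b$
of $te_{13}$ by $h^{-1}(I+a)h=(I+a)(I+b)$. Then
\[
(a+b+ab)^2=h^{-1}a^2h=\lambda e_{12}+\lambda te_{13}.
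\]
By \eqref{product} and Corollary \ref{shape},
\[
ab=ba=b_{22}e_{12}+t\lambda e_{13},\qquad b^2=(b_{11}t+tb_{33})e_{13}.
\]
In particular $(a+b)ab=0$ and $(ab)^2=0$, so $2ab+b^2=\lambda te_{13}$. The
$(1,2)$ entry gives $2b_{22}=0$. The $(1,3)$ entry, together with
\eqref{diagonal} and \eqref{derivation}, then gives
\[
\lambda t=b_{22}t+tb_{22}-t(\beta+\beta')t=\partial_tb_{22}+t\lambda t
=t(t\lambda-\lambda t)+t\lambda t=t^2\lambda .
\]
On the other hand $\partial_{t^2}\lambda=2t(\partial_t\lambda)=0$ by
\eqref{leibniz} and \eqref{derivation}. Hence $\lambda t=\lambda t^2$, and
$\lambda s(t^2-t)=s^2\lambda(t^2-t)=0$ for all $s,t\in S$. So $\lambda$ is
killed on the right by the two-sided ideal generated by all $t^2-t$. The
quotient of $S$ by this ideal is a Boolean ring without quotient $\F_2$, and is
therefore zero. Thus $\lambda=0$.
\end{proof}

\subsection{A change of basis}
We return to general $n\geq3$.

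\begin{lemma}\label{basis}
After conjugation by an element of $I+\M(J)$, the group $P$ contains every
$x_{ij}(1)$, and every $s\in S$ has a preimage $y\in A$ with $x_{12}(y)\in P$.
\end{lemma}

\begin{proof}
Choose lifts $a^{ij}$ of the $e_{ij}$, as in Lemma \ref{three} if $n=3$. We
first work over the commutative ring $A_0:=\Z\cdot1+J$. Let $e_1,\dots,e_n$ be
the standard basis of $A_0^n$; any family congruent to it modulo $J$ is again a
basis. Put $h_{ij}:=(1-\lambda(a^{ij}))(I+a^{ij})$. By Corollary \ref{shape},
the matrix $h_{ij}-I-e_{ij}\in\M(J)$ is supported on the union of row $i$ and
column $j$. Hence
\[
h_{ij}=I+v_{ij}w_{ij}
\]
for a column $v_{ij}\equiv e_i$ and a row $w_{ij}\equiv e_j^{T}$. For compatible
positions $(i,j)$ and $(l,m)$, Lemma \ref{commute} gives
$(w_{ij}v_{lm})e_{im}=(w_{lm}v_{ij})e_{lj}$. If the positions are distinct, this
forces
\begin{equation}\label{incidence}
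w_{ij}v_{lm}=0 .
\end{equation}

We claim that \eqref{incidence} also holds for $(l,m)=(i,j)$. When $n=3$ this
says that $(a^{ij})^2=0$. When $n\geq4$, choose distinct $l,m\notin\{i,j\}$.
Both $w_{ij}$ and $w_{lj}$ kill the $n-1$ vectors $v_{mj}$ and $v_{\mu m}$,
$\mu\notin\{j,m\}$. These are congruent to the $e_\mu$ with $\mu\neq j$, so
$w_{ij}$ is a multiple of $w_{lj}$. Since $w_{lj}v_{ij}=0$, the claim follows.

Fix $i$. The common kernel of the rows $w_{im}$, $m\neq i$, is free of rank one,
and by \eqref{incidence} each $v_{ij}$ generates it. Let $v_i$ be one of these
generators. For $l\neq j$ the row $w_{ij}$ kills $v_{lj}$, and hence $v_l$. So
in the basis $v_1,\dots,v_n$ we have $h_{ij}=x_{ij}(z_{ij})$ with
$z_{ij}\in1+J$. Rescaling the basis by elements of $1+J$, we may assume that
$z_{1j}=1$ for all $j\neq1$.

Scalars from $A_0$ do not affect commutators, so $P$ contains
$x_{ij}(z_{il}z_{lj})$ for distinct $i,j,l$. This is a preimage of $x_{ij}(1)$,
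hence a scalar multiple of $h_{ij}$, and so $z_{ij}=z_{il}z_{lj}$. Taking $i=1$
gives $z_{lj}=1$ for $l,j\neq1$, and taking $l=1$ then gives $z_{i1}=1$. Thus
$P$ contains every $x_{ij}(1)$.

Finally let $b$ be a lift of $se_{1n}$. By Lemma \ref{commute} it commutes with
$e_{i,i+1}$ for $1\leq i<n$. This forces $I+b=(1+c)x_{1n}(y)$ with $c\in J$ and
$y$ a preimage of $s$. As $1+c$ commutes with $x_{21}(1)$, we get
$[(I+b)^{-1},x_{21}(1)]=x_{2n}(y)\in P$. Conjugating by a signed permutation
matrix, and inverting if necessary, gives $x_{12}(y)\in P$.
\end{proof}

\subsection{Proof of Proposition \ref{square zero}}\label{proof square zero}
We now drop Assumption \ref{central}. Put
\[
M:=\{X\in\M(J):I+X\in P\},\qquad \fa:=\{y\in J: ye_{12}\in M\}.
\]
The additive group $M$ is stable under conjugation by $E_n(S)$. So any
off-diagonal position can be used to define $\fa$, and $M$ is stable under the
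operators
\[
\Delta_{ij}^s:X\mapsto x_{ij}(s)Xx_{ij}(-s)-X=se_{ij}X-Xse_{ij}-sX_{ji}s\,e_{ij}.
\]
Since $\Delta_{31}^s(ye_{12})=sye_{32}$ and $\Delta_{23}^s(ye_{12})=-yse_{13}$,
the group $\fa$ is a two-sided ideal of $A$. Let $X\in M$. For distinct $i,j,l$,
\[
\Delta^1_{lj}\Delta^1_{ij}X=-X_{ji}e_{lj}-X_{jl}e_{ij},\qquad
\Delta^1_{il}\Delta^1_{lj}\Delta^1_{ij}X=-X_{ji}e_{ij},
\]
so the off-diagonal entries of $X$ lie in $\fa$. Applying this to
$\Delta_{ij}^sX$ gives $sX_{jj}-X_{ii}s\in\fa$ for all $s\in S$. Thus $X$ is a
central scalar modulo $\fa$, and the image $P'$ of $P$ in $GL_n(A/\fa)$
satisfies Assumption \ref{central}.

Conjugate $P$ by an element of $I+\M(J)$ so that $P'$ is as in Lemma
\ref{basis}. This does not change $M$. Let $R$ be the set of $y\in A$ with
$x_{ij}(y)\bmod\fa\in P'$. It is independent of $(i,j)$, it is a subring by
\eqref{steinberg}, it contains $\fa$, and it maps onto $S$. The group $P'$ is
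the product of $E_n(R/\fa)$ and a central subgroup. Being perfect, it equals
$E_n(R/\fa)$. In other words,
\[
P\Gamma=E_n(R)\Gamma,\qquad\text{where }\Gamma:=I+\M(\fa).
\]

Let $N$ be the additive group generated by the $E_n(S)$-conjugates of
$\fa e_{12}$. Then $I+N$ lies in both $P$ and $E_n(R)$. For $y\in\fa$, the group
$N$ contains $ye_{ij}$ and $\Delta^1_{ji}(ye_{ij})=y(e_{jj}-e_{ii}-e_{ji})$.
Hence $\M(\fa)=N+\fa e_{ll}$ for every $l$. Choosing $l\notin\{i,j\}$, we see
that $x_{ij}(s)$ acts trivially on $\M(\fa)/N$. So $\Gamma$ is central in
$P\Gamma$ modulo $I+N$. Since $P$ and $E_n(R)$ are perfect and contain $I+N$,
each of them is the commutator subgroup of $P\Gamma=E_n(R)\Gamma$. They are
therefore equal. \qed

\section{Subgroups of $GL_2$}

In this section $n=2$, $A$ is a complete local ring with residue field $K$, and
$\kk\subseteq K$ is a subfield with more than $5$ elements. Let $\kk_0$ be the
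additive group generated by the squares in $\kk$. It is the field $\kk^2$ in
characteristic $2$, and it is $\kk$ otherwise. Our goal is the following.

\begin{proposition}\label{rank one}
Let $G$ be a closed subgroup of $GL_2(A)$ satisfying \eqref{residual}. After
conjugation by a matrix congruent to $I$, the set $L:=\{a:x_{12}(a)\in G\}$ is a
Jordan subring with image $\kk$, and $G=E_2(L)D$ where $D$ is the group of
diagonal matrices in $G$.
\end{proposition}

\subsection{Jordan subrings and submodules}

\begin{lemma}\label{jordan}
Let $L\subseteq A$ be a Jordan subring with image $\kk$, and let $R_0$ be the
closed subring generated by the squares of the elements of $L$.
\begin{enumerate}[(i)]
\item The ring $R_0$ has image $\kk_0$, and $R_0L\subseteq L$. If
$\chr\kk\neq2$ then $L=R_0$.
\item If $a\in L\cap A^\times$, then $a^{-1}\in L$ and
$\diag(a,a^{-1})\in E_2(L)$.
\item The group $E_2(L)$ preserves the subset $\{(a:1),(1:a):a\in L\}$ of
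$\PP^1(A)$. If $x_{12}(c)$ lies in the closure of $E_2(L)$, then $c\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two assertions follow from the definitions. If $\chr\kk\neq2$
then $2\in R_0^\times$, and $2a=(a+1)^2-a^2-1\in R_0$ for $a\in L$.

(ii) We have $a^2\in R_0^\times$, so $a^{-1}=a^{-2}a\in L$. With
$w(a):=x_{12}(a)x_{21}(-a^{-1})x_{12}(a)$ we have $\diag(a,a^{-1})=w(a)w(-1)$.

(iii) By symmetry it suffices to consider $x_{12}(b)$ with $b\in L$. It sends
$(a:1)$ to $(a+b:1)$. By (ii), the remaining points are the $(1:a)$ with
$a\in L\cap\m_A$. Such a point is sent to $(1:a')$, where
\[
a'=\frac{a}{1+ab}=\frac{a-a^2b}{1-a^2b^2}\in L,
\]
because $1-a^2b^2\in R_0^\times$. If $x_{12}(c)\in E_2(L)$, then applying it to
$(0:1)$ and using (ii) gives $c\in L$. For the closure, apply this in each
$A/\m_A^r$ and use that $L$ is closed.
\end{proof}

In characteristic $2$ we fix $t_0\in\kk$ with $t_0^4\neq t_0$. Then
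\begin{equation}\label{eta}
(1+t_0)^2+t_0^2+1=0,\qquad
\eta:=(1+t_0)^{-2}+t_0^{-2}+1=\Big(\frac{t_0^2+t_0+1}{t_0^2+t_0}\Big)^2\neq0 .
\end{equation}

\begin{lemma}\label{submodule}
Let $V$ be a $K$-vector space, and let $M\subseteq\M(V)$ be an additive subgroup
stable under conjugation by $SL_2(\kk)$. Then
\[
\fa:=\{y\in V:ye_{12}\in M\}=\{y\in V:ye_{21}\in M\}
\]
is a $\kk_0$-subspace of $V$. It contains $X_{12}$, $X_{21}$ and
$X_{11}-X_{22}$ for every $X\in M$.
\end{lemma}

\begin{proof}
Let $\sigma_t$ denote conjugation by $\diag(t,t^{-1})$. Conjugation by
$e_{12}-e_{21}$ shows that the two sets agree, and the $\sigma_t$ show that they
form a $\kk_0$-subspace. For $X\in M$, the group $M$ contains
\[
\Delta X:=x_{12}(1)Xx_{12}(-1)-X=
\begin{pmatrix}X_{21}&X_{22}-X_{11}-X_{21}\\0&-X_{21}\end{pmatrix}.
\]
If $\chr\kk\neq2$, we use $\Delta^2X=-2X_{21}e_{12}$. If $\chr\kk=2$, we use
\[
(\sigma_{t_0}-1)(\sigma_{1+t_0}+\sigma_{t_0}+1)X=(t_0^{-2}-1)\eta X_{21}e_{21}.
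\]
In both cases $X_{21}\in\fa$. Conjugating by $e_{12}-e_{21}$ gives
$X_{12}\in\fa$, and applying this to $\Delta X$ gives $X_{11}-X_{22}\in\fa$.
\end{proof}

\subsection{Triangular factorisation}
Let $G$ be as in Proposition \ref{rank one}, and choose $\tau\in\kk^\times$ with
$\tau^4\neq1$. Since $SL_2(\kk)$ is perfect, $\diag(\tau,\tau^{-1})$ has a
preimage $h$ in $[G,G]\subseteq SL_2(A)$. By Hensel's lemma the characteristic
polynomial of $h$ has roots $\tau_1\equiv\tau$ and $\tau_2\equiv\tau^{-1}$. The
idempotent $e:=(h-\tau_2I)/(\tau_1-\tau_2)$ is conjugated to $e_{11}$ by
$e_{11}e+e_{22}(I-e)\equiv I$. \emph{We may thus assume that $h$ is diagonal.}
Let $G_r$ be the image of $G$ in $GL_2(A/\m_A^r)$, so that $G=\varprojlim G_r$.

\begin{lemma}\label{lifting}
An element of $G_r$ that is diagonal, antidiagonal, upper unitriangular or lower
unitriangular has a preimage of the same shape in $G$.
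\end{lemma}

\begin{proof}
It suffices to lift from $G_r$ to $G_{r+1}$ for each $r\geq1$. Put
$V:=\m_A^r/\m_A^{r+1}$ and $M:=\{X\in\M(V):I+X\in G_{r+1}\}$, and let $\fa$ be
as in Lemma \ref{submodule}.

A preimage $g\in G_{r+1}$ of a diagonal or antidiagonal element has the form
$(I+X)g_0$, with $X\in\M(V)$ and $g_0$ a matrix of that shape. Since $\det h=1$,
the matrix $h':=g_0hg_0^{-1}$ is $h$ or $h^{-1}$. So $G_{r+1}$ contains
\[
ghg^{-1}h'^{-1}=I+X-h'Xh'^{-1}.
\]
Its off-diagonal entries are $(1-\tau^{\pm2})X_{12}$ and
$(1-\tau^{\mp2})X_{21}$. Hence $X_{12},X_{21}\in\fa$, and
$(I-X_{12}e_{12}-X_{21}e_{21})g$ is a preimage of the required shape. This
settles the first two shapes for all $r$. In particular, for $t\in\kk^\times$ we
can fix a diagonal preimage $d_t\in G$ of $\diag(t,t^{-1})$. Let
$\alpha_t\equiv t^2$ be the ratio of its diagonal entries.

By transposition it remains to treat upper unitriangular elements, and we use
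induction on $r$. Put $\Lambda:=\{s:x_{12}(s)\in G_r\}$, and write $\bar s$ for
the image of $s$ in $K$. By \eqref{residual} and the inductive hypothesis,
$\Lambda$ has image $\kk$. It is a module over the subring of $A/\m_A^r$
generated by the $\alpha_t$. That subring has image $\kk_0$, so $\alpha_\tau-1$
is a unit in it.

Define $f:\Lambda\to V/\fa$ by $f(s):=g_{21}\bmod\fa$, where $g\in G_{r+1}$ is
any preimage of $x_{12}(s)$. By Lemma \ref{submodule} this is well defined. It
is additive, and conjugation by $d_t$ gives
\begin{equation}\label{weight}
f(\alpha_ts)=t^{-2}f(s).
\end{equation}
We claim that $f=0$. In characteristic $2$, the element
$\nu:=\alpha_{1+t_0}+\alpha_{t_0}+1$ lies in $\m_A$ by \eqref{eta}. So
$0=f(\nu^rs)=\eta^rf(s)$, and the claim follows.

In any other characteristic, take preimages $g,g'\in G_{r+1}$ of $x_{12}(s)$ and
$x_{12}(s')$. Then $gg'-g'g=Xx_{12}(\bar s+\bar s')$ for some $X\in M$. The
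diagonal entries on the left are $\pm(\bar sg'_{21}-\bar s'g_{21})$. Those on
the right are congruent modulo $\fa$, by Lemma \ref{submodule}. Hence
$\bar sf(s')=\bar s'f(s)$. Choosing $s_1\in\Lambda$ with $\bar s_1=1$, we get
$f(s)=\bar sf(s_1)$ for all $s$. Then \eqref{weight} gives
$\tau^2f(s_1)=\tau^{-2}f(s_1)$, and again $f=0$.

So every $x_{12}(s')$ with $s'\in\Lambda$ has an upper triangular preimage $g'$
in $G_{r+1}$. Given $s\in\Lambda$, take $s'=(\alpha_\tau-1)^{-1}s$. Then
$[d_\tau,g']$ is an upper unitriangular preimage of $x_{12}(s)$.
\end{proof}

A matrix $g\in GL_2(A)$ with $g_{11}\in A^\times$ factors uniquely as
$x_{21}(b)\,d\,x_{12}(a)$ with $d$ diagonal.

\begin{corollary}\label{factors}
If $g\in G$ and $g_{11}\in A^\times$, then all three factors of $g$ lie in $G$.
\end{corollary}

\begin{proof}
We prove this in each $G_r$. For $r=1$ we have $a,b\in\kk$ by \eqref{residual}.
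Assume the result for $G_r$ and let $g\in G_{r+1}$. By Lemma \ref{lifting}, the
factors of the image of $g$ in $G_r$ have preimages $y,d,x\in G_{r+1}$ of the
same shapes. In the notation of that proof, $g=yd(I+X)x$ with $X\in M$. By Lemma
\ref{submodule}, the factors $y',d',x'$ of $I+X$ lie in $G_{r+1}$. The factors
of $g$ are $y(dy'd^{-1})$, $dd'$ and $x'x$, which all lie in $G_{r+1}$.
\end{proof}

\subsection{Proof of Proposition \ref{rank one}}
The closed additive group $L$ has image $\kk$ by Lemma \ref{lifting}. After
conjugating by a diagonal matrix congruent to $I$, which leaves $h$ unchanged,
we have $1\in L$. By Lemma \ref{lifting}, $G$ contains an antidiagonal matrix
$w$. The first factor of $x_{12}(1)w$ is $x_{21}(1)$, which therefore lies in
$G$. So $G$ contains $w_0:=e_{21}-e_{12}=x_{12}(-1)x_{21}(1)x_{12}(-1)$. It
follows that $x_{21}(a)\in G$ if and only if $a\in L$.

If $g\in G$, then $g$ or $w_0g$ has a unit as its $(1,1)$ entry. Since $D$
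normalises $E_2(L)$, Corollary \ref{factors} gives $G=E_2(L)D$.

It remains to show that $a^2L\subseteq L$ for $a\in L$. If $a$ is a unit, the
diagonal factor of $x_{12}(a)w_0$ is $\diag(a,a^{-1})$. This lies in $G$, and so
$a^2L\subseteq L$. If $a\in\m_A$, choose $y,z\in L$ such that $y$, $z$ and $y+z$
are units. Then
\[
a^2=(y+a)^2+(z+a)^2-(y+z+a)^2-y^2-z^2+(y+z)^2,
\]
and each term on the right is, up to sign, the square of a unit in $L$. \qed

\section{Proof of the main theorem}

\subsection{Passage to the limit}
We prove that (b) implies (a) in Theorem \ref{rings}, together with the
normality assertion. Let $H$ be the preimage of $E_n(S)$ in $G$, and let $H_r$
be its image in $GL_n(A/J^r)$. The kernel $N_r$ of $H_r\to E_n(S)$ is solvable
of derived length at most $r$. Since $E_n(S)$ is perfect, $H_r=H_r^{(i)}N_r$ for
every term $H_r^{(i)}$ of the derived series. So $H_r/H_r^{(i)}$ has derived
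length at most $r$, and the derived series is constant from its $r$th term $P_r$
onwards. The group $P_r$ is perfect and characteristic in $H_r$, and $P_{r+1}$
maps onto $P_r$. Since $H$ is closed, $P:=\varprojlim P_r$ lies in $H$. If
$E_n(S)$ is normal in $G\bmod J$, then $H$ is normal in $G$, and so is $P$.

Put $R_1:=S$. Suppose that, after conjugation, $P_r=E_n(R_r)$ for a subring
$R_r$ of $A/J^r$ with image $S$. The kernel of $R_r\to S$ is nilpotent, so $R_r$
has $\F_2$ as a quotient only if $S$ does. Apply Proposition \ref{square zero}
to the ideal $J^r/J^{r+1}$ of $A/J^{r+1}$. After conjugating by some
$u_r\in I+\M(J^r)$, we have $P_{r+1}=E_n(R_{r+1})$ for a subring $R_{r+1}$
mapping onto $R_r$. The products $u_r\cdots u_1$ converge to a matrix
$u\in I+\M(J)$. The closed subring $R:=\varprojlim R_r$ maps onto every $R_r$,
and for the original group $P$ we find that $uPu^{-1}$ is the closure of
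$E_n(R)$. \qed

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that $n\geq3$. By what we have just proved, with $S=\kk$, there is a
closed subring $R$ with image $\kk$ such that $SL_n(R)$ is normal in
$uGu^{-1}$. Each $g\in uGu^{-1}$ normalises the ring $\M(R)$ generated by
$SL_n(R)$. Considering $ge_{jl}g^{-1}$, we see that $g_{ij}(g^{-1})_{lm}\in R$
for all indices. If $c$ is a unit entry of $g^{-1}$, then
$cg\in\M(R)\cap GL_n(A)=GL_n(R)$. This gives the inclusions in (i).

For $n=2$, apply Proposition \ref{rank one}. Conjugation by
$\diag(d_1,d_2)\in D$ shows that $d_1d_2^{-1}L=L$, which proves (ii). If
$\chr\kk\neq2$, then $R:=L$ is a closed subring by Lemma \ref{jordan}(i), and
$d_1d_2^{-1}\in R^\times$. So the inclusions in (i) hold here too.

To identify $R$, note that the upper inclusion puts every $\tr(g)\tr(g^{-1})$ in
$R$. If $n\geq3$, companion matrices show that $(\tr g,\tr g^{-1})$ takes all
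values in $R\times R$ on $SL_n(R)$. If $n=2$ and $\chr\kk\neq2$, then
$\tr(g)\tr(g^{-1})$ runs through all squares of $R$ on $SL_2(R)$, and these
generate $R$ additively.

Finally, a given $R$ occurs for $G=SL_n(R)$. A given $L$ occurs for the closure
of $E_2(L)$, by Lemma \ref{jordan}(iii).
\end{proof}

\subsection{Coefficient rings}
We prove that (b) implies (a) in the main theorem. Replace $G$ by the preimage
of $SL_n(\kk)$ in $G$, and conjugate it as in Theorem \ref{classification}. We
claim that $G\supseteq SL_n(R)$ for a closed subring $R$ with image $\kk$. Only
the case $n=\chr\kk=2$ needs an argument. There $[\kk:\kk^2]\leq2$, so we can
choose $y\in L$ with $\kk=\kk^2+\kk^2\bar y$. With $R_0$ as in Lemma
\ref{jordan} we have $y^2\in R_0$. Hence $R_0+R_0y$ is a subring contained in
$L$ with image $\kk$, and we take $R$ to be its closure.

It remains to find a coefficient ring inside $R$. Let $R_r$ be the image of $R$
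in $A/\m_A^r$. Then $R=\varprojlim R_r$ and $R_1=\kk$, and each surjection
$R_{r+1}\to R_r$ has a kernel of square zero. In characteristic $0$, the $R_r$
are $\Q$-algebras and $\kk$ is formally smooth over $\Q$. In characteristic $p$,
we have $p^rR_r=0$ and $C(\kk)/p^r$ is formally smooth over $\Z/p^r$ for all
$r$. (See \cite[Theorems 26.9 and 28.10]{matsumura}.) In both cases the residue
map $C(\kk)\to R_1$ lifts successively to all the $R_r$. The image $C$ of the
resulting map $C(\kk)\to R$ is a $\kk$-coefficient ring of $A$, and
$SL_n(C)\subseteq G$. \qed

\subsection{Necessity of the conditions}\label{counterexamples}
The following examples complete the proofs of the main theorem and of Theorem
\ref{rings}.

\medskip\noindent\emph{Small pairs.} The examples here are classical; compare
\cite[Section 4]{mano}, \cite[Section 4]{EM} and the lists of exceptions in
\cite[Section 3]{AB}, which include $PGL_2$ over $\F_4$. Let $F$ be a finite
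extension of $\Q_p$ with ring of integers $A$. A finite subgroup of $GL_n(F)$
can be conjugated into $GL_n(A)$, and the kernel of its reduction is then a
normal $p$-subgroup. It cannot contain a conjugate of the infinite group
$SL_n(C)$.

The symmetric group $S_3\subseteq GL_2(\Z)$ reduces onto $SL_2(\F_2)$. The
simple group of order $168$ embeds in $GL_3(\Q(\sqrt{-7}))\subseteq GL_3(\Q_2)$,
and so reduces onto $SL_3(\F_2)$. The binary tetrahedral and binary icosahedral
groups consist of Hamilton quaternions of norm $1$, over $\Q$ and $\Q(\sqrt5)$
respectively. The quaternions split over any field of characteristic $0$ in
which $-1$ is a sum of two squares. So the first group embeds in $SL_2(\Q_3)$.
The second embeds in $SL_2(\Q_5(\sqrt5))$, and also in $SL_2(\Q_2(\omega))$ for
a primitive cube root of unity $\omega$, because $\sqrt5\in\Q_2(\omega)$ and
$-1=\omega^2+\omega^4$. Comparing orders, the reductions are $SL_2(\F_3)$,
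$SL_2(\F_5)$ and $SL_2(\F_4)$.

For $(4,\F_2)$ we use the known fact that $GL_4(\Z/4)$ contains a double cover
of $SL_4(\F_2)$; see the closing remark of \cite{EM}. This subgroup reduces onto
$SL_4(\F_2)$, and its order is less than that of $SL_4(\Z/4)$.

\medskip\noindent\emph{Rings with quotient $\F_2$.} For $n=3,4$ the examples
above give a subgroup $H\subseteq GL_n(\Z/4)$ that reduces onto $SL_n(\F_2)$ and
has $|H|<|SL_n(\Z/4)|$. Given a surjection $S\to\F_2$, put
\[
A:=S\times_{\F_2}\Z/4,\qquad J:=\ker(A\to S),\qquad
G:=E_n(S)\times_{SL_n(\F_2)}H .
\]
Then $J^2=0$ and $G\bmod J=E_n(S)$. For any subring $R\subseteq A$, every
conjugate of $E_n(R)$ projects onto $SL_n(\Z/4)$, and so is not contained in
$G$.

\medskip\noindent\emph{Imperfect fields.} Suppose that $n=\chr\kk=2$ and
$[\kk:\kk^2]>2$. Choose $y\notin\kk^2$ and $z\notin\kk^2(y)$ in $\kk$. Then
$1,y,z,yz$ are linearly independent over $\kk^2$, so there is a $\kk^2$-linear
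map $f:\kk\to\kk$ with $f(1)=f(y)=f(z)=0$ and $f(yz)=1$. In the ring of dual
numbers $A:=\kk[\epsilon]$, the set
\[
L:=\{a+f(a)\epsilon: a\in\kk\}
\]
is a Jordan subring with image $\kk$. The group $G:=E_2(L)$ reduces onto
$SL_2(\kk)$; let $Z$ be the kernel. Since $L\cap\kk\epsilon=0$, Lemmas
\ref{jordan}(iii) and \ref{submodule} show that $Z$ consists of scalars. Since
$y$, $z$ and $yz+\epsilon$ lie in $L$, Lemma \ref{jordan}(ii) shows that
$(1+\epsilon/yz)I\in Z$. So $Z$ is not trivial.

Moreover $G$ is perfect. Indeed
$[\diag(y,y^{-1}),x_{12}(b)]=x_{12}((y^2-1)b)$ and $(y^2-1)L=L$, and likewise
for $x_{21}$. Now a $\kk$-coefficient ring $C$ of $A$ is a field mapping
isomorphically onto $\kk$. A conjugate of $SL_2(C)$ inside $G$ would therefore
be a complement to the central subgroup $Z$. Then $Z$ would be a nontrivial
abelian quotient of $G$, which is impossible. \qed

\begin{remark}
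When $K$ is finite, Theorem \ref{classification} describes every closed $G$ with
$G\bmod\m_A\supseteq SL_n(\kk)$, provided $(n,\kk)$ is not small. Indeed, by a
theorem of Burgoyne, Griess and Lyons \cite{BGL}, a finite subgroup of
$PGL_n(\overline{\F}_p)$ containing $PSL_n(\kk)$ then lies between $PSL_n(\kk')$
and $PGL_n(\kk')$ for a finite extension $\kk'$ of $\kk$. So \eqref{residual}
holds with $\kk'$ in place of $\kk$.
\end{remark}

We finish with the application to deformations. For Noetherian rings with finite
residue field it is due to Dorobisz \cite{dorobisz}, whose result also covers
$(2,\F_4)$ and $(4,\F_2)$, and independently for $n\geq3$ to Eardley and
Manoharmayum \cite{EM}.

\begin{corollary}\label{deformation}
Let $R$ and $A$ be complete local rings with residue field $\kk$, where
$(n,\kk)$ is not small. Let $\rho:SL_n(R)\to GL_n(A)$ be a continuous
homomorphism lifting the reduction map $SL_n(R)\to SL_n(\kk)$. Then there is a
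unique ring homomorphism $f:R\to A$, inducing the identity on $\kk$, such that
$\rho$ is conjugate to $SL_n(f)$ by a matrix congruent to $I$.
\end{corollary}

\begin{proof}
The graph of $\rho$ is a closed perfect subgroup of $GL_n(B)$, where $B$ is the
complete local ring $R\times_{\kk}A$. Its residual image is $SL_n(\kk)$. By
Theorem \ref{classification} and perfectness, some $(u_1,u_2)\equiv I$
conjugates it to $E_n(L)$, where $L$ is a closed subring or, if $n=\chr\kk=2$, a
Jordan subring of $B$. So $E_n(L)$ is the graph of
$\rho'(g):=u_2\rho(u_1^{-1}gu_1)u_2^{-1}$, and the projection $L\to R$ is
injective. It is also surjective. This is clear when $L$ is a ring, and
otherwise it follows from Lemma \ref{jordan}(ii) and (iii) by considering the
orbit of $(0:1)$.

Thus $L$ is the graph of an additive map $f:R\to A$ with $f(1)=1$, which induces
the identity on $\kk$ and satisfies $\rho'(x_{ij}(a))=x_{ij}(f(a))$. If $L$ is a
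ring then $f$ is multiplicative. Otherwise Lemma \ref{jordan}(ii) gives
$\rho'(\diag(a,a^{-1}))=\diag(f(a),f(a)^{-1})$ for $a\in R^\times$. So $f$ is
multiplicative on units, and hence on $R$, since the units generate $R$
additively. Therefore $\rho'=SL_n(f)$, and $\rho$ is its conjugate by
$u_2^{-1}f(u_1)$. Uniqueness follows from
$\tr\rho(x_{12}(a)x_{21}(1))=n+f(a)$.
\end{proof}

\end{document}
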